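\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\U}{{\rm U}}
\newcommand{\LB}{{\rm LB}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\im}{\operatorname{Im}}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\begin{document}
\title[Toric LeBrun metrics and Joyce metrics]{A linear comparison of toric LeBrun metrics and Joyce metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Honda and Viaclovsky that the toric LeBrun metrics are, by an explicit conformal map, exactly the Joyce metrics with a semi-free circle action. A single identity in one complex variable yields both the connection form and the comparison of the metrics.
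\end{abstract}
\maketitle

\section{Introduction}

Poon's self-dual conformal structures on $\CP^2\#\CP^2$ \cite{Poon} have two explicit generalizations to the connected sum $n\#\CP^2$. This note is about their overlap.

The first is due to LeBrun \cite{LeBrun}, who adapted the Gibbons--Hawking ansatz to hyperbolic space $\HH^3$. It assigns a circle-invariant metric to each set of $n$ points of $\HH^3$. When the points lie on one geodesic, the rotations about that geodesic enlarge the circle to a two-torus, and one speaks of a \emph{toric LeBrun metric}.

The second is due to Joyce \cite{Joyce}. It assigns an invariant metric to a two-torus action on $n\#\CP^2$ together with $n+2$ points at infinity of the hyperbolic plane $\HH^2$. By a theorem of Fujiki \cite{Fujiki}, proved with twistor methods, every toric self-dual structure on $n\#\CP^2$ arises in this way.

A non-trivial circle action is \emph{semi-free} if it is free away from its fixed points. Joyce remarked that those of his metrics which have such an action are LeBrun's. This can be deduced from Fujiki's classification. Honda and Viaclovsky gave a direct proof, of the following more precise statement.

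\begin{theorem}[{\cite[Theorem 1.1]{HV}}]\label{main}
Up to conformal equivalence, the toric LeBrun metrics on $n\#\CP^2$ are precisely the Joyce metrics that admit a semi-free circle action. The equivalence is given by an explicit map, namely \eqref{Phi} below.
\end{theorem}

The proof in \cite{HV} takes a formula for LeBrun's connection from \cite{HVsym}. It then expands and matches a determinant and three metric coefficients, the last of which involves double sums over the monopole points. We use the same map and the same connection form, both of which are due to Honda and Viaclovsky, but we compare coframes instead of metrics. The comparison is then linear and can be made one point at a time. The key is identity \eqref{key}: after multiplication by a fixed function, Joyce's basic solution encodes LeBrun's Green's function in its real part and the connection form in its imaginary part.

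Two further ideas come from earlier work. Solutions of Joyce's equation are treated as spinors on $\HH^2$, and so as complex quantities, in \cite{Joyce} and \cite[Section 5]{CP}. In the latter, Calderbank and Pedersen also express the monopole on a circle quotient of any Joyce metric through the determinant and inner product of two such solutions.

We assume the two constructions, but no result of \cite{CP,Fujiki,HVsym,HV}. Theorem~\ref{metrics} gives the equivalence on the dense open set where the metrics are written down, which is the form established in \cite{HV}. For completeness we add Lemma~\ref{extend}, which extends it to the closed manifold.

\section{An explicit connection from one identity}

We begin with LeBrun's construction in the toric case. Use cylindrical coordinates on the upper half-space $\HH^3=\{z>0\}$, so that
\[
g_{\HH^3}=\frac{dr^2+r^2d\tau^2+dz^2}{z^2},
\]
and orient it by $dr\wedge d\tau\wedge dz$. After an isometry, the monopole points $p_1,\dots,p_n$ lie on the axis $r=0$ at heights $0<c_1<\dots<c_n$. The distance $s$ from the point of the axis at height $c$, and the Green's function of that point, are given by
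\begin{equation}\label{green}
\cosh s=\frac{r^2+z^2+c^2}{2cz},\qquad \Gamma_c=\frac{\coth s-1}{2}.
\end{equation}
Put $V=1+\sum_{\alpha}\Gamma_{c_\alpha}$. There is a principal $\U(1)$-bundle $X_0$ over $\HH^3\setminus\{p_1,\dots,p_n\}$ with a real connection form $\omega$ such that $d\omega=*dV$, and LeBrun's metric on it is
\begin{equation}\label{LB}
g_{\LB}=V\,(dr^2+r^2d\tau^2+dz^2)+\frac{z^2}{V}\,\omega^2 .
\end{equation}
Adding to $X_0$ one point over each $p_\alpha$ and the sphere at infinity of $\HH^3$ produces a closed manifold $M_{\LB}\cong n\#\CP^2$. The conformal class of $g_{\LB}$ extends smoothly to $M_{\LB}$ and is self-dual \cite{LeBrun}. The principal circle action and the lifted rotations about the axis give a conformal action of the two-torus $T^2$ on $M_{\LB}$.

Now set $w=r+iz$ and $\zeta=w^2$. This identifies the quadrant $r,z>0$ with $\HH^2=\{\im\zeta>0\}$. In complex notation, Joyce's basic solutions are the unit-modulus functions
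\begin{equation}\label{u}
u_q=\frac{\zeta-q}{|\zeta-q|}\quad(q\in\RR),\qquad u_\infty=-1 .
\end{equation}

\begin{lemma}\label{one}
For $c>0$ let $f_c=\dfrac{|w|^2-c^2}{2\,|w^2+c^2|}-\dfrac12$. Then
\begin{equation}\label{key}
\bar w\,u_{-c^2}=w+2\,(r\,\Gamma_c+iz\,f_c),
\end{equation}
and $d(f_c\,d\tau)=*d\Gamma_c$ on $\{r>0\}$.
\end{lemma}

\begin{proof}
Write
\[
\rho=|w^2+c^2|=\sqrt{(|w|^2+c^2)^2-4c^2z^2},\qquad
P=\frac{|w|^2+c^2}{\rho},\qquad Q=\frac{|w|^2-c^2}{\rho}.
\]
Then $Q=1+2f_c$, and $P=\coth s=1+2\Gamma_c$ by \eqref{green}. So \eqref{key} is the identity
\[
\bar w\,\frac{w^2+c^2}{\rho}=\frac{|w|^2w+c^2\bar w}{\rho}=rP+izQ .
\]
Taking absolute values in it gives $r^2(1-P^2)+z^2(1-Q^2)=0$. Since $\rho_r=2rP$ and $\rho_z=2zQ$, differentiating $\rho P$ and $\rho Q$ gives
\begin{align*}
\rho P_r&=2r(1-P^2), & \rho P_z&=2z(1-PQ),\\
\rho Q_r&=2r(1-PQ), & \rho Q_z&=2z(1-Q^2).
\end{align*}
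Hence $zQ_r=rP_z$ and $zQ_z=-rP_r$, that is,
\[
dQ\wedge d\tau=\frac rz\,(P_z\,dr-P_r\,dz)\wedge d\tau=*dP.\qedhere
\]
\end{proof}

Only one chart of the bundle will be needed.

\begin{proposition}\label{conn}
Let $f=\sum_\alpha f_{c_\alpha}$. Over $\{r>0\}$ the bundle $X_0$ has a fiber coordinate $\theta\in\RR/2\pi\ZZ$ in which $\omega=d\theta+f\,d\tau$.
\end{proposition}

\begin{proof}
Let $U=\HH^3\setminus\{r=0,\ z\le c_n\}$, with $U=\HH^3$ if $n=0$. On $U$, the function $f$ is smooth in $(r^2,z)$ and vanishes at $r=0$. So $f\,d\tau$ is smooth on $U$, and its differential is $*dV$ by Lemma~\ref{one}. As $U$ is star-shaped, $X_0$ is trivial over $U$, and in any trivialization the closed form $\omega-d\theta-f\,d\tau$ is the differential of a function on $U$. Add this function to $\theta$.
\end{proof}

In these coordinates $T^2$ acts by translation of $(\theta,\tau)$.

\section{Linear identification with Joyce metrics}

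We now describe Joyce's construction \cite[Proposition 3.1.1 and Theorem 3.3.1]{Joyce}. Let $k=n+2$. The data are points $\infty\ge q_1>\dots>q_k$ of $\partial\HH^2$ and vectors $v_\alpha=(m_\alpha,n_\alpha)\in\ZZ^2$ with
\begin{equation}\label{data}
\begin{gathered}
v_1=(0,1),\qquad v_k=(1,0),\qquad m_\alpha,n_\alpha>0\quad(1<\alpha<k),\\
\det(v_\alpha,v_{\alpha+1})=-1\quad(1\le\alpha<k).
\end{gathered}
\end{equation}
Put $v_0=-v_k$, and define complex functions $A,B$ on $\HH^2$ by
\begin{equation}\label{AB}
(A,B)=\frac12\sum_{\alpha=1}^k u_{q_\alpha}\,(v_\alpha-v_{\alpha-1}).
\end{equation}
With coordinates $y_1,y_2\in\RR/2\pi\ZZ$ on $T^2$, the Joyce metric on $\HH^2\times T^2$ is
\begin{equation}\label{J}
g_J=\frac{|d\zeta|^2}{(\im\zeta)^2}+\frac{|A\,dy_1-B\,dy_2|^2}{\big(\im (A\bar B)\big)^2}.
\end{equation}
(To recover the real formulas of \cite[Section 3]{HV}, write $\zeta=x_1+ix_2$, $A=a_2+ia_1$ and $B=b_2+ib_1$.) Joyce's theorem says that the conformal class of $g_J$ is self-dual and extends smoothly, together with the torus action, to a compactification $M_J\cong n\#\CP^2$. The added set is a cycle of $k$ invariant spheres, which meet at the fixed points. The other points of the $\alpha$-th sphere have stabilizer $G(v_\alpha)$, where
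\[
G(a,b)=\{(y_1,y_2)\in T^2 \mid ay_1=by_2\}.
\]

The construction has two standard symmetries. First, the numbering of the cycle may start at any index $j$. The vectors then become $v_j,\dots,v_k,-v_1,\dots,-v_{j-1}$, and a change of basis in ${\rm SL}(2,\ZZ)$, applied also to $(y_2,y_1)$, restores \eqref{data}. Indeed, this relabelling, combined with the isometry $\zeta\mapsto-1/(\zeta-q_j)$, multiplies $(A,B)$ by the unit factor $-\bar u_{q_j}$ and so preserves \eqref{J}. Second, for any such numbering, an isometry of $\HH^2$ makes $q_1=\infty$ and $q_2=0$.

\begin{proposition}\label{semi}
A circle in $T^2$ acting semi-freely on $M_J$ exists if and only if, for a suitable starting index,
\begin{equation}\label{stab}
v_1=(0,1),\qquad v_\alpha=(1,k-\alpha)\quad(2\le\alpha\le k).
\end{equation}
\end{proposition}

\begin{proof}
Every circle in $T^2$ is $G(v)$ for a primitive $v\in\ZZ^2$. Put $\delta_\alpha=\det(v,v_\alpha)$. The group $G(v)\cap G(v_\alpha)$ is all of $G(v)$ if $\delta_\alpha=0$, and has order $|\delta_\alpha|$ otherwise. So $G(v)$ is semi-free exactly when $|\delta_\alpha|\le1$ for all $\alpha$. For the data \eqref{stab} this holds with $v=(0,1)$.

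Conversely, let $G(v)$ be semi-free. We may assume $k>2$, since \eqref{stab} is automatic for $k=2$. Suppose that every $\delta_\alpha$ is $\pm1$. As $\delta_0=-\delta_k$, we have $\delta_{j-1}=-\delta_j$ for some $j$, and starting the numbering at $j$ makes $\delta_1=\delta_k$. But then $v_2=n_2v_1+m_2v_k$ gives $|\delta_2|=m_2+n_2\ge2$, a contradiction.

So some $\delta_j$ is zero, and starting the numbering there makes $v=\pm(0,1)$. Now $m_\alpha=|\delta_\alpha|\le1$, so $m_\alpha=1$ for $\alpha\ge2$. The determinant condition in \eqref{data} then reads $n_{\alpha}=n_{\alpha+1}+1$ for $2\le\alpha<k$, and $n_k=0$ gives \eqref{stab}.
\end{proof}

\begin{remark}\label{circles}
As in \cite{HV}, the semi-free circle is understood to lie in $T^2$. Allowing any circle of conformal transformations gives the same class of metrics. For $n=0$ there is nothing to check. For $n\ge1$ the identity component of the conformal group is compact \cite{Obata}. Each torus in it has a fixed point, since the Euler characteristic is non-zero, and so has rank at most two. Thus $T^2$ is a maximal torus, and every circle is conjugate into it.
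\end{remark}

The Joyce metrics with a semi-free circle action are therefore those given by \eqref{stab} and by
\begin{equation}\label{points}
q_1=\infty,\qquad q_2=0,\qquad q_{\alpha+2}=-c_\alpha^2\quad(1\le\alpha\le n)
\end{equation}
for arbitrary $0<c_1<\dots<c_n$.

\begin{theorem}\label{metrics}
Let $g_{\LB}$ be the toric LeBrun metric with heights $c_1,\dots,c_n$, and let $g_J$ be the Joyce metric with data \eqref{stab} and \eqref{points}. The equivariant diffeomorphism
\begin{equation}\label{Phi}
\Phi:(r,z,\theta,\tau)\longmapsto(\zeta,y_1,y_2)=\big((r+iz)^2,\theta,\tau\big)
\end{equation}
from $X_0|_{\{r>0\}}$ to $\HH^2\times T^2$ satisfies
\[
\Phi^*g_J=\frac{r^2+z^2}{r^2z^2V}\;g_{\LB}.
\]
\end{theorem}

\begin{proof}
The differences $v_\alpha-v_{\alpha-1}$ are $(1,1)$, then $(1,n-1)$, and then $n$ copies of $(0,-1)$. So
\[
2A=u_\infty+u_0,\qquad 2B=u_\infty-u_0-\sum_{\alpha=1}^n\big(u_{-c_\alpha^2}-u_0\big).
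\]
Multiply by $\bar w$, and use $\bar wu_\infty=-\bar w$, $\bar wu_0=w$ and \eqref{key}:
\[
\bar wA=iz,\qquad \bar wB=-(rV+izf).
\]
Together with Proposition~\ref{conn}, this gives
\[
\bar w\,(A\,d\theta-B\,d\tau)=rV\,d\tau+iz\,\omega,\qquad |w|^2\im(A\bar B)=-rzV .
\]
Since $d\zeta=2w\,dw$ and $\im\zeta=2rz$, formula \eqref{J} becomes
\[
\Phi^*g_J=\frac{|w|^2}{r^2z^2}\Big(dr^2+dz^2+r^2d\tau^2+\frac{z^2}{V^2}\,\omega^2\Big)
=\frac{|w|^2}{r^2z^2V}\;g_{\LB}.\qedhere
\]
\end{proof}

The passage to the closed manifolds is a general argument, which uses no formula for either metric.

\begin{lemma}\label{extend}
$\Phi$ extends to a conformal diffeomorphism $M_{\LB}\to M_J$.
\end{lemma}

\begin{proof}
We use the following fact twice. If finitely many closed submanifolds of codimension at least two are removed from each of two complete connected Riemannian manifolds, then any isometry between the complements extends to a smooth isometry of the whole. Indeed, the removal does not change distances, so the map extends to a distance-preserving bijection of the completions, and such a bijection is smooth \cite{MS}.

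Let $g$ be a smooth metric in the conformal class of $M_{\LB}$, let $K_1,K_2$ generate the torus action, and let $F$ be its finite fixed set. The metric $g/(|K_1|_g^2+|K_2|_g^2)$ on $M_{\LB}\setminus F$ does not depend on the choice of $g$. It is complete, because $|K_j|_g\le C\operatorname{dist}_g(\cdot,F)$. The same holds for the corresponding objects $g',K_j',F'$ on $M_J$. Being conformal and equivariant, $\Phi$ is an isometry for these two metrics. So it extends to a conformal diffeomorphism $M_{\LB}\setminus F\to M_J\setminus F'$. The points of $F$ and $F'$ are the ends of these manifolds, so $\Phi$ extends further to a homeomorphism $M_{\LB}\to M_J$.

Now choose $g$ and $g'$ scalar-flat near $F$ and $F'$, by solving a Dirichlet problem for the conformal Laplacian on small balls. Write $\Phi^*g'=h^2g$ off $F$, with $h>0$. Then $h$ is harmonic on a punctured neighborhood of each point of $F$, and $\int h^4=\operatorname{Vol}(g')<\infty$. The singularity is removable: the integral of $h$ over an $\epsilon$-ball is $O(\epsilon^3)$ by H\"older's inequality, while a cutoff at scale $\epsilon$ has second derivatives $O(\epsilon^{-2})$, so $h$ is weakly harmonic across $F$. Thus $h$ extends smoothly, and is positive by the maximum principle. Apply the fact above to $h^2g$ and $g'$.
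\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Every toric LeBrun metric comes from a sequence $0<c_1<\dots<c_n$. By Proposition~\ref{semi}, the same sequences give, through \eqref{stab} and \eqref{points}, exactly the Joyce metrics with a semi-free circle action. By Theorem~\ref{metrics} and Lemma~\ref{extend}, the map \eqref{Phi} is a conformal equivalence between the two structures on $n\#\CP^2$ attached to each sequence.
\end{proof}

\end{document}
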